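\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title[Products of faithful characters of $p$-groups]{The possible numbers of constituents in products of faithful characters of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Products of characters, finite $p$-groups, Gauss sums, wreath products}

\subjclass{20C15, 20D15}


\begin{abstract}
Let $p$ be a prime. We prove that a positive integer $n$ is the number of distinct irreducible constituents of a product of two faithful irreducible characters of some finite $p$-group if and only if $n=1$ or $2n>p$. So the gap found by Adan-Bante is the only one, and a question of Loukaki and Moret\'o has a negative answer. If such a product is not homogeneous, then no homogeneous component accounts for more than $2/p$ of its degree. We also find all the numbers that occur for squares. For odd $p$ they are $1$, $(p+1)/2$ and the integers $n\geq p$.
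\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a finite $p$-group $G$ and irreducible complex characters $\chi,\psi\in\Irr(G)$. Write $\eta(\chi,\psi)$ for the number of $\theta\in\Irr(G)$ with $[\chi\psi,\theta]\neq0$. In this paper we determine which values this number can take when $\chi$ and $\psi$ are faithful. Our notation follows \cite{isaacs}.

Without faithfulness every positive integer occurs \cite{restriction}. For faithful characters, Adan-Bante \cite[Theorem A]{ab} proved that either $\eta(\chi,\psi)=1$ or $2\eta(\chi,\psi)>p$. She showed that $(p+1)/2$ occurs for odd $p$, and conjectured that no value lies strictly between $(p+1)/2$ and $p$. Loukaki and Moret\'o \cite{lm} disproved this by finding the value $p-1$ in $C_p\wr C_p$ for $p\geq5$. They asked whether the values strictly between $(p+1)/2$ and $p-1$ are still excluded.

The first case of their question is whether a product of two faithful irreducible characters of a $7$-group can have exactly five distinct irreducible constituents. It can. In fact there is no second gap for any prime, either below $p$ or above it. Our main result is the following.

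\begin{theoremA}
Let $p$ be a prime.

\textup{(i)} Let $n$ be a positive integer. There exist a finite $p$-group $G$ and faithful characters $\chi,\psi\in\Irr(G)$ with $\eta(\chi,\psi)=n$ if and only if $n=1$ or $2n>p$.

\textup{(ii)} If $G$ is a finite $p$-group, $\chi,\psi\in\Irr(G)$ are faithful and $\eta(\chi,\psi)>1$, then
\[
[\chi\psi,\theta]\,\theta(1)\leq\frac{2}{p}\,\chi(1)\psi(1)\qquad\text{for all }\theta\in\Irr(G).
\]
\end{theoremA}

The ``only if'' half of (i) is Adan-Bante's theorem. Part (ii) strengthens it, as one sees by summing over the constituents, and the constant $2/p$ is attained for every odd $p$. We obtain both from Lemma \ref{main}, whose proof does not rely on her theorem. That lemma says that the degree of a non-homogeneous product $\chi\psi$ is divided among suitable sets of constituents either in $p$ equal parts, or in the proportions in which a quadratic form over $\F_p$ takes its values. The number $(p+1)/2$ appears as the number of squares in $\F_p$.

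The examples in \cite{ab} are squares, that is, they have $\chi=\psi$. For squares the conjectured second gap does exist, and we can again list all the values. Faithfulness is no restriction here, since one may pass to $G/\Ker(\chi)$.

\begin{theoremB}
Let $p$ be a prime and $n$ a positive integer. There exist a finite $p$-group $G$ and $\chi\in\Irr(G)$ with $\eta(\chi,\chi)=n$ if and only if one of the following holds:

\textup{(i)} $p$ is odd, and $n=1$, $n=(p+1)/2$ or $n\geq p$;

\textup{(ii)} $p=2$ and $n\neq2$.
\end{theoremB}

For odd $p$ and $\chi(1)=p$, it was known that $\eta(\chi,\chi)$ is $1$ or $(p+1)/2$; see \cite{squares}.

The examples for both theorems are constructed in Section 6. As in \cite{ab} and \cite{lm}, they come from wreath products, and constituents are counted by comparing tuples of characters up to translation. The additional idea is to put fully ramified characters in many of the coordinates. Such a character absorbs every character that is trivial on the center, and this lets us choose which constituents coincide.

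\section{Preliminaries}

{\bf Notation.} We set $\zeta=e^{2\pi i/p}$, and write $\Lin(G)$ for the group of linear characters of $G$. For a character $\theta$ we put $\widehat\theta=\theta/\theta(1)$.

In the next two lemmas, $G$ is a finite $p$-group with cyclic center $Z$, the character $\kappa\in\Lin(Z)$ is faithful, and $Z\leq N\trianglelefteq G$. For any $\tau\in\Lin(Z)$ we set
\[
\R(N,\tau)=\{\,\widehat\theta_N\mid\theta\in\Irr(G\mid\tau)\,\}.
\]
By Clifford's theorem, $\R(N,\tau)$ consists of the sums over the $G$-orbits on $\Irr(N\mid\tau)$, each scaled to have value $1$ at the identity. Hence $\R(N,\tau)$ is an orthogonal basis of the space $V(N,\tau)$ of all $G$-invariant functions $u\colon N\to\mathbb{C}$ such that $u(yz)=u(y)\tau(z)$ for $y\in N$ and $z\in Z$.

We call $x\in G$ \emph{good} if $x$ is the only conjugate of $x$ in the coset $xZ$. This is a special case of a notion of Gallagher \cite{gallagher}. Note that if $Y/Z$ is a chief factor of $G$, then no element of $Y\setminus Z$ is good, since $Y/Z$ is central in $G/Z$.

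\begin{lemma}\label{good}
Let $x\in N$. If $x$ is not good, then every function in $V(N,\kappa)$ vanishes at $x$. If $x$ is good, then $|x^GZ|=|G:\CC_G(x)|\,|Z|$, and some function in $V(N,\kappa)$ has support exactly $x^GZ$.
\end{lemma}

\begin{proof}
If $x^g=xz$ with $1\neq z\in Z$, then $u(x)=u(x)\kappa(z)$ for all $u\in V(N,\kappa)$, and $\kappa(z)\neq1$. If $x$ is good, then multiplication $x^G\times Z\to x^GZ$ is a bijection. So we may define $u(x^gz)=\kappa(z)$, and $u=0$ outside $x^GZ$.
\end{proof}

The next proof uses multiplication by the linear characters of a chief factor, a device that also appears in the proof of \cite[Theorem A]{abIII}.

\begin{lemma}\label{chief}
Let $N/M$ be a chief factor of $G$ with $Z\leq M$. Assume that all good elements of $M$ lie in $Z$, and that $x\in N\setminus M$ is good. Let $\Delta\in\R(N,\kappa)$. Then the $p$ functions $\Delta\delta$, for $\delta\in\Lin(N/M)$, are distinct and form the set $\R(N,\kappa)$. Moreover
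\[
|\Delta(x)|^2=\frac{1}{|G:\CC_G(x)|}.
\]
\end{lemma}

\begin{proof}
The group $N/M$ has order $p$ and is central in $G/M$. So each $\delta\in\Lin(N/M)$ is $G$-invariant and trivial on $Z$, and multiplication by $\delta$ permutes $\R(N,\kappa)$. Let $\Delta'\in\R(N,\kappa)$. By Lemma \ref{good}, both $\Delta$ and $\Delta'$ vanish on $M\setminus Z$, so they agree on $M$. Since $\sum_\delta\delta$ vanishes outside $M$, we get $\sum_\delta\Delta'\delta=\sum_\delta\Delta\delta$. By linear independence, $\Delta'=\Delta\delta$ for some $\delta$.

It follows that every function in $V(N,\kappa)$ is the product of $\Delta$ and a function that is constant on the cosets of $M$. Apply this to a function with support $x^GZ\subseteq xM$. We see that the support of $\Delta$ in $xM$ is exactly $x^GZ$. In particular $\Delta(x)\neq0$, so the functions $\Delta\delta$ are distinct.

They are therefore orthogonal, and $\sum_{y\in N}|\Delta(y)|^2\delta(y)=0$ for all $\delta\neq1$. This means that the sum of $|\Delta(y)|^2$ over a coset of $M$ does not depend on the coset. The sum over $M$ is $|Z|$, and the sum over $xM$ is $|G:\CC_G(x)|\,|Z|\,|\Delta(x)|^2$.
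\end{proof}

The following is a standard argument with Gauss sums.

\begin{lemma}\label{gauss}
Let $p$ be odd and let $a$ be a positive integer. Suppose that $m\colon\F_p\to\mathbb{Z}[1/p]$ satisfies
\[
\sum_{t\in\F_p}m(t)=1\qquad\text{and}\qquad\Bigl|\sum_{t\in\F_p}m(t)\zeta^t\Bigr|^2=p^{-a}.
\]
Then there exist $b\in\F_p$ and a nondegenerate quadratic form $Q$ on $\F_p^a$ such that
\[
m(t)=p^{-a}\,|\{v\in\F_p^a\mid Q(v)+b=t\}|\qquad\text{for all }t\in\F_p.
\]
\end{lemma}

\begin{proof}
Put $\sigma=\sum_tm(t)\zeta^t$ and $\Gamma=\sum_{v\in\F_p}\zeta^{v^2}$. Recall that $\Gamma\overline\Gamma=p$, and that $\sum_v\zeta^{cv^2}=-\Gamma$ if $c$ is a non-square. The number $\varepsilon=\sigma\overline\Gamma^{\,a}$ lies in $\mathbb{Z}[\zeta,1/p]$ and satisfies $\varepsilon\overline\varepsilon=1$. There is only one prime of $\mathbb{Z}[\zeta]$ above $p$, so $\varepsilon$ and $\overline\varepsilon$ have the same valuation there, which must be $0$. Hence $\varepsilon\in\mathbb{Z}[\zeta]$. Since $\mathbb{Q}(\zeta)/\mathbb{Q}$ is abelian, all conjugates of $\varepsilon$ have absolute value $1$. By Kronecker's theorem $\varepsilon$ is a root of unity, say $\varepsilon=\pm\zeta^b$. Thus
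\[
\sigma=\pm\zeta^b\,p^{-a}\,\Gamma^a=p^{-a}\sum_{v\in\F_p^a}\zeta^{Q(v)+b},
\]
where $Q(v)=cv_1^2+v_2^2+\dots+v_a^2$, and $c$ is $1$ or a non-square according to the sign. In any rational linear relation among $1,\zeta,\dots,\zeta^{p-1}$ all coefficients are equal. So the two sides of the asserted formula differ by a constant. Both sides have sum $1$, so the constant is $0$.
\end{proof}

Our last lemma is a variant of \cite[Lemma 4.1]{ab}.

\begin{lemma}\label{ramified}
Let $H$ be a finite $p$-group. If $\alpha,\beta\in\Irr(H)$ vanish outside $\ZZ(\alpha)$ and $\ZZ(\beta)$, respectively, then $\eta(\alpha,\beta)\equiv1\pmod{p-1}$.
\end{lemma}

\begin{proof}
Let $D=\ZZ(\alpha)\cap\ZZ(\beta)$. The character $\alpha\beta$ vanishes outside $D$, and on $D$ it is a multiple of an $H$-invariant linear character $\tau$. So $\alpha\beta$ is a positive rational multiple of $\tau^H=\sum_{\theta\in\Irr(H\mid\tau)}\theta(1)\theta$. Taking degrees, we see that $|H:D|$ is a sum of $\eta(\alpha,\beta)$ powers of $p$. Now reduce modulo $p-1$.
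\end{proof}

\section{Main Lemma}

Let $G$ be a finite $p$-group and let $\chi,\psi\in\Irr(G)$ be faithful. Then $Z=\ZZ(G)$ is cyclic, and $\lambda=\widehat\chi_Z$ and $\mu=\widehat\psi_Z$ are faithful linear characters. For $\theta\in\Irr(G)$ set
\[
w(\theta)=\frac{[\chi\psi,\theta]\,\theta(1)}{\chi(1)\psi(1)}.
\]
These numbers are non-negative, lie in $\mathbb{Z}[1/p]$ and have sum $1$. We have $\widehat\chi\widehat\psi=\sum_\theta w(\theta)\widehat\theta$, and all constituents of $\chi\psi$ lie over $\lambda\mu$. So for $Z\leq N\trianglelefteq G$, the expansion of $(\widehat\chi\widehat\psi)_N$ in the basis $\R(N,\lambda\mu)$ is
\begin{equation}\label{expansion}
(\widehat\chi\widehat\psi)_N=\sum_{\Delta\in\R(N,\lambda\mu)}\Bigl(\,\sum_{\widehat\theta_N=\Delta}w(\theta)\Bigr)\Delta .
\end{equation}
We compute this expansion for a suitable $N$. The result contains the Main Lemma of \cite{ab}, and with it the theorem of \cite{alm} on homogeneous products in $p$-groups.

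\begin{lemma}[Main Lemma]\label{main}
With this notation, one of the following holds.

\textup{(a)} $\eta(\chi,\psi)=1$, and $\chi$ and $\psi$ vanish outside $Z$.

\textup{(b)} There exist a normal subgroup $N\geq Z$ of $G$ and distinct $\Delta_t\in\R(N,\lambda\mu)$, for $t\in\F_p$, such that
\[
(\widehat\chi\widehat\psi)_N=\frac1p\sum_{t\in\F_p}\Delta_t.
\]

\textup{(c)} The prime $p$ is odd, and there is $x\in G$ with $|G:\CC_G(x)|=p^a>1$ such that, for $N=\langle x^G\rangle Z$,
\[
(\widehat\chi\widehat\psi)_N=\frac1{p^a}\sum_{v\in\F_p^a}\Delta_{Q(v)}.
\]
Here $Q$ is a nondegenerate quadratic form on $\F_p^a$, and the $\Delta_t$, for $t\in\F_p$, are distinct members of $\R(N,\lambda\mu)$.
\end{lemma}

\begin{proof}
If $G$ is abelian then (a) holds, so assume that it is not.

Suppose first that $\lambda\mu$ is not faithful. Here we argue as in \cite{ab}. Let $N/Z$ be a chief factor of $G$. Then $N$ is abelian. For $y\in N$ and $g\in G$ we have $[y,g]\in Z$ and $[y,g]^p=[y^p,g]=1$. As $Z$ is cyclic, this gives $[N,G]\leq\Ker(\lambda\mu)$. So the $p$ extensions of $\lambda\mu$ to $N$ are $G$-invariant, and they belong to $\R(N,\lambda\mu)$. By Lemma \ref{good}, $\chi$ vanishes on $N\setminus Z$. Hence $(\widehat\chi\widehat\psi)_N$ is the average of these extensions, and (b) holds.

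Now suppose that $\lambda\mu$ is faithful. Then $p$ is odd, since for $p=2$ both $\lambda$ and $\mu$ take the value $-1$ at the involution of $Z$. If all good elements of $G$ lie in $Z$, then by Lemma \ref{good} every irreducible character over $\lambda$, $\mu$ or $\lambda\mu$ vanishes outside $Z$. In particular only one lies over $\lambda\mu$, and (a) holds.

Otherwise, choose a normal subgroup $N\geq Z$ that is minimal subject to containing a good element $x\notin Z$. Then $N=\langle x^G\rangle Z$ and $|G:\CC_G(x)|=p^a>1$. Let $N/M$ be a chief factor of $G$ with $Z\leq M$. By minimality, all good elements of $M$ lie in $Z$. So Lemma \ref{chief} applies to each of $\kappa=\lambda,\mu,\lambda\mu$.

Fix $\Delta\in\R(N,\lambda\mu)$, and define $\delta_t\in\Lin(N/M)$ by $\delta_t(x)=\zeta^t$. By Lemma \ref{chief} and \eqref{expansion},
\[
(\widehat\chi\widehat\psi)_N=\sum_{t\in\F_p}m(t)\,\Delta\delta_t,
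\]
where the $m(t)$ lie in $\mathbb{Z}[1/p]$ and have sum $1$. Lemma \ref{chief} also shows that each of $\widehat\chi(x)$, $\widehat\psi(x)$ and $\Delta(x)$ has absolute value $p^{-a/2}$. Evaluating at $x$, we obtain
\[
\Bigl|\sum_tm(t)\zeta^t\Bigr|^2=\frac{|\widehat\chi(x)|^2\,|\widehat\psi(x)|^2}{|\Delta(x)|^2}=p^{-a}.
\]
Take $b$ and $Q$ from Lemma \ref{gauss}. Then (c) holds with $\Delta_t=\Delta\delta_{t+b}$.
\end{proof}

\section{Proof of Theorem A}

\begin{lemma}\label{cases}
In case \textup{(b)} of Lemma \ref{main}, and in case \textup{(c)} with $a\geq2$, we have $\eta(\chi,\psi)\geq p$. In case \textup{(c)} with $a=1$, the irreducible constituents $\theta$ of $\chi\psi$ give exactly $(p+1)/2$ distinct functions $\widehat\theta_N$. In all these cases $w(\theta)\leq2/p$ for every $\theta\in\Irr(G)$.
\end{lemma}

\begin{proof}
The number of distinct functions $\widehat\theta_N$ is the number of non-zero coefficients in \eqref{expansion}, and each $w(\theta)$ is at most the largest coefficient. This settles case (b). In case (c) we may assume that $Q$ is diagonal. It takes $(p+1)/2$ values if $a=1$, and all $p$ values if $a\geq2$. Once $t$ and $v_2,\dots,v_a$ are fixed, the equation $Q(v)=t$ has at most two solutions $v_1$. So every coefficient is at most $2p^{a-1}/p^a=2/p$.
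\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\chi,\psi\in\Irr(G)$ be faithful with $\eta(\chi,\psi)>1$. Then case (b) or (c) of Lemma \ref{main} holds. Lemma \ref{cases} gives both (ii) and $2\eta(\chi,\psi)>p$.

It remains to realize $n=1$ and every $n$ with $2n>p$. We use the examples of Section 6, which do not depend on the earlier sections. For odd $p$, Proposition \ref{between} covers $(p+1)/2\leq n\leq p$, and Proposition \ref{oddsquares} covers $n=1$ and $n\geq p$. For $p=2$, Proposition \ref{two} covers all $n$.
\end{proof}

\section{Proof of Theorem B}

\begin{lemma}\label{oddgap}
Let $G$ be a finite $p$-group with $p$ odd, and let $\chi\in\Irr(G)$. If $1<\eta(\chi,\chi)<p$, then $\eta(\chi,\chi)=(p+1)/2$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ is faithful. Put $h=(p-1)/2$. By Lemma \ref{cases}, case (c) of Lemma \ref{main} holds with $a=1$. So $H=\CC_G(x)$ has index $p$ and is normal in $G$, and $N=\langle x^G\rangle Z\leq\ZZ(H)$. Since $x\notin Z=\ZZ(\chi)$, the restriction $\chi_H$ is reducible. Fix $g\in G\setminus H$. Then $\chi_H=\sum_{d\in\F_p}\chi_d$, where $\chi_d=(\chi_0)^{g^d}\in\Irr(H)$ and $\chi=(\chi_0)^G$. As $\chi_0\chi_{-d}$ is $G$-conjugate to $\chi_0\chi_d$, we have
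\begin{equation}\label{square}
\chi^2=(\chi_0\chi_H)^G=(\chi_0\chi_0)^G+2\sum_{d=1}^h(\chi_0\chi_d)^G.
\end{equation}

The restriction of $\chi_0\chi_d$ to $N$ is a multiple of a linear character $\tau_d$, which extends the faithful character $\lambda^2$. The normal subgroup $[N,G]$ is non-trivial, so it meets $Z$ non-trivially and is not contained in $\Ker(\tau_d)$. Thus the stabilizer of $\tau_d$ in $G$ is $H$. By the Clifford correspondence, $(\chi_0\chi_d)^G$ has exactly $\eta(\chi_0,\chi_d)$ distinct irreducible constituents, all lying over $\tau_d$.

By Lemma \ref{cases}, the constituents of $\chi^2$ lie over $h+1$ distinct $G$-orbits on $\Irr(N)$. So $\tau_0,\dots,\tau_h$ lie in distinct orbits, and \eqref{square} gives
\begin{equation}\label{sum}
\eta(\chi,\chi)=\sum_{d=0}^h\eta(\chi_0,\chi_d).
\end{equation}
The left side is at most $2h$, so each of the $h+1$ terms on the right is at most $h$. In particular $\eta(\chi_0,\chi_0)<(p+1)/2$. By Lemma \ref{cases}, case (a) of Lemma \ref{main} holds for the square of $\chi_0$ on $H/\Ker(\chi_0)$. Hence $\chi_0$ vanishes outside $\ZZ(\chi_0)$, and each conjugate $\chi_d$ vanishes outside $\ZZ(\chi_d)$. Lemma \ref{ramified} now forces every term on the right of \eqref{sum} to be $1$.
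\end{proof}

\begin{lemma}\label{evengap}
Let $G$ be a finite $2$-group and let $\chi\in\Irr(G)$ be non-linear. Then $\eta(\chi,\chi)\geq3$.
\end{lemma}

\begin{proof}
We use induction on $|G|$, and may assume that $\chi$ is faithful. Let $Z=\ZZ(G)$, let $Y/Z$ be a chief factor of $G$, and let $\rho_0,\rho_1$ be the two extensions of $\widehat\chi_Z$ to $Y$. By Lemma \ref{good}, $\chi$ vanishes on $Y\setminus Z$, so $\{\rho_0,\rho_1\}$ is the $G$-orbit lying under $\chi$. Let $H$ be the stabilizer of $\rho_0$, which has index $2$. Then $\chi_H=\chi_0+\chi_1$ with $\chi_i\in\Irr(H\mid\rho_i)$, and
\[
\chi^2=(\chi_0\chi_0)^G+(\chi_0\chi_1)^G.
\]
The characters $\rho_0^2=\rho_1^2$ and $\rho_0\rho_1$ are distinct and $G$-invariant. So the two summands have no common constituent.

If $\chi_0$ is linear, then $\chi_0\chi_1$ is a $G$-invariant linear character of $H$, and the second summand has two distinct irreducible constituents. If $\chi_0$ is not linear, then $\eta(\chi_0,\chi_0)\geq3$ by induction. The $G$-orbits on $\Irr(H)$ have size at most $2$, so the first summand has at least two distinct irreducible constituents.
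\end{proof}

\begin{proof}[Proof of Theorem B]
The conditions on $n$ are necessary by Lemmas \ref{oddgap} and \ref{evengap}. They are sufficient by Propositions \ref{oddsquares} and \ref{two}.
\end{proof}

\section{Examples}

Let $K\neq1$ be a finite $p$-group, let $B$ be the additive group $\F_p$ or $\F_p^2$, and let $G=K\wr B=K^B\rtimes B$ be the regular wreath product. A function $f\colon B\to\Irr(K)$ determines an irreducible character $\bigotimes_bf(b)$ of $K^B$. We write $\chi_f$ for the character of $G$ induced from it. The \emph{translates} of $f$ are the functions $b\mapsto f(b-t)$, for $t\in B$. We call $f$ \emph{aperiodic} if these are all distinct. For $B=\F_p$ this just means that $f$ is not constant.

By Clifford theory, $\chi_f$ is irreducible if $f$ is aperiodic. Also $\chi_f=\chi_{f'}$ if $f'$ is a translate of $f$, and otherwise $\chi_f$ and $\chi_{f'}$ have no common constituent. The center of $G$ is the diagonal copy of $\ZZ(K)$, and every non-trivial normal subgroup meets it non-trivially. So $\chi_f$ is faithful whenever $\prod_b\widehat{f(b)}$ restricts to a faithful character of $\ZZ(K)$. Finally, restricting $\chi_{f'}$ to $K^B$ gives
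\begin{equation}\label{wreath}
\chi_f\chi_{f'}=\sum_{t\in B}\Bigl(\,\bigotimes_{b\in B}f(b)f'(b-t)\Bigr)^G .
\end{equation}

If a product $\xi\xi'$ of characters of $K$ is a multiple of an irreducible character, we denote that irreducible character by $\xi\circ\xi'$. The following is immediate from \eqref{wreath}.

\begin{lemma}\label{count}
Let $f$ and $f'$ be aperiodic. Suppose that for every $t\in B$ the function
\[
F_t(b)=f(b)\circ f'(b-t)
\]
is defined and aperiodic. Then $\eta(\chi_f,\chi_{f'})$ is the number of functions $F_t$ up to translation.
\end{lemma}

To tell these functions apart we use the next lemma, in which $\mathbf{1}_S$ is the integer-valued indicator function of a set $S$.

\begin{lemma}\label{sets}
Let $p$ be odd and let $S$ be a non-empty proper subset of $\F_p$. Put $\ell_t=\mathbf{1}_S+\mathbf{1}_{S+t}$ for $t\in\F_p$. Then $\ell_t$ is not constant, and $\ell_{t'}$ is a translate of $\ell_t$ if and only if $t'=\pm t$.
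\end{lemma}

\begin{proof}
We have $\sum_b\ell_t(b)\zeta^b=(1+\zeta^t)\sum_{b\in S}\zeta^b\neq0$, so $\ell_t$ is not constant. Translation does not change the absolute value of this sum, and $|1+\zeta^t|=|1+\zeta^{t'}|$ forces $t'=\pm t$. Conversely, $\ell_{-t}(b-t)=\ell_t(b)$.
\end{proof}

For odd $p$ we put $h=(p-1)/2$, and let $E$ be the group of upper unitriangular $3\times3$ matrices over $\F_p$. We identify $\ZZ(E)$ with $\F_p$. For $j=1,2$, let $\varphi_j\in\Irr(E)$ be the character that equals $p\zeta^{jz}$ at $z\in\ZZ(E)$ and vanishes elsewhere. Fix a non-principal $\nu\in\Lin(E)$, and write $1$ for the principal character. Then
\begin{equation}\label{absorb}
1\circ\varphi_1=\nu\circ\varphi_1=\varphi_1,\qquad\varphi_1\circ\varphi_1=\varphi_2.
\end{equation}

A single group realizes all the values from $(p+1)/2$ to $p$.

\begin{proposition}\label{between}
Let $p$ be odd and let $0\leq s\leq h$. Then $E\wr C_p$ has faithful irreducible characters $\chi$ and $\psi$, both of degree $p^{p-s}$, with $\eta(\chi,\psi)=(p+1)/2+s$.
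\end{proposition}

\begin{proof}
Let $S=\{0,1,\dots,s\}\subset\F_p$. Listing values at $0,1,\dots,p-1$, define
\[
f=(\underbrace{1,1,\dots,1}_{s+1},\varphi_1,\dots,\varphi_1),\qquad
f'=(\underbrace{\nu,1,\dots,1}_{s+1},\varphi_1,\dots,\varphi_1).
\]
The number $p-s-1$ of entries $\varphi_1$ is not divisible by $p$. So $\chi=\chi_f$ and $\psi=\chi_{f'}$ are irreducible and faithful, and they have degree $p^{p-s}$.

Let $\ell_t$ be as in Lemma \ref{sets}. By \eqref{absorb}, $F_t(b)$ is $\varphi_2$ if $\ell_t(b)=0$, it is $\varphi_1$ if $\ell_t(b)=1$, and it is linear if $\ell_t(b)=2$. All the linear values are $1$, except that $F_t(t)=\nu$ when $t\in S$. By Lemma \ref{sets}, each $F_t$ is aperiodic, and $F_{t'}$ can be a translate of $F_t$ only if $t'=\pm t$.

Let $1\leq t\leq h$. Then $-t\notin S$, so $\nu$ is not a value of $F_{-t}$. If $t\leq s$, then $\nu$ is a value of $F_t$, so $F_t$ is not a translate of $F_{-t}$. If $t>s$, then neither function takes the value $\nu$, and they are translates because $\ell_t$ and $\ell_{-t}$ are. Counting $F_0$ as well, Lemma \ref{count} gives
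\[
\eta(\chi,\psi)=1+2s+(h-s)=\frac{p+1}{2}+s.\qedhere
\]
\end{proof}

For $p\geq7$ and $1\leq s\leq h-2$, this answers the question of \cite{lm} in the negative.

To reach larger values we iterate wreath products. Call $(\alpha,\beta)$ an \emph{admissible pair} for a $p$-group $K$ if $\alpha,\beta\in\Irr(K)$ are faithful and $[\alpha\beta,1_K]=0$. For a non-principal $\theta\in\Irr(K)$, let $\theta^*\in\Irr(K\wr C_p)$ be the character $\chi_f$ with $f=(\theta,1,\dots,1)$.

\begin{lemma}\label{step}
If $(\alpha,\beta)$ is admissible for $K$, then $(\alpha^*,\beta^*)$ is admissible for $K\wr C_p$. We have $\alpha^*=\beta^*$ if and only if $\alpha=\beta$, and
\[
\eta(\alpha^*,\beta^*)-\eta(\alpha,\beta)=
\begin{cases}
p-1&\text{if }\alpha\neq\beta,\\
(p-1)/2&\text{if }\alpha=\beta\text{ and $p$ is odd},\\
2&\text{if }\alpha=\beta\text{ and }p=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Admissibility implies that $K\neq1$, so $\alpha$ and $\beta$ are non-principal. By the remarks before \eqref{wreath}, $\alpha^*$ and $\beta^*$ are faithful and the map $\theta\mapsto\theta^*$ is injective.

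The term $t=0$ of \eqref{wreath} is $\sum_{\theta\neq1}[\alpha\beta,\theta]\,\theta^*$, which has $\eta(\alpha,\beta)$ distinct irreducible constituents. The term for $t\neq0$ is $\chi_{F_t}$, where $F_t$ is $\alpha$ at $0$, is $\beta$ at $t$, and is $1$ elsewhere. Since $F_t$ has two non-principal entries, this term shares no constituent with the first one. No term contains the principal character.

If $\alpha\neq\beta$, these $p-1$ functions $F_t$ are aperiodic and no two are translates. If $\alpha=\beta$ and $p$ is odd, they are aperiodic, and $F_{t'}$ is a translate of $F_t$ exactly when $t'=\pm t$. If $\alpha=\beta$ and $p=2$, then $\chi_{F_1}$ is the sum of the two extensions of $\alpha\otimes\alpha$.
\end{proof}

Take $p$ odd, $K=C_p$ and $\alpha=\beta$ faithful. The proof shows that $(\alpha^*)^2$, which has degree $p^2$, has an irreducible constituent of degree $p$ and multiplicity $2$. So the bound in Theorem A(ii) is attained. This is the smallest of the examples in \cite[Section 6]{ab}.

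\begin{proposition}\label{oddsquares}
Let $p$ be odd, and let $n=1$, $n=(p+1)/2$ or $n\geq p$. Then some finite $p$-group has a faithful irreducible character $\chi$ with $\eta(\chi,\chi)=n$.
\end{proposition}

\begin{proof}
A group of odd order has no non-principal real irreducible character. So $(\chi,\chi)$ is admissible for $G/\Ker(\chi)$ whenever $1\neq\chi\in\Irr(G)$, and Lemma \ref{step} lets us increase $\eta(\chi,\chi)$ by any multiple of $h$. Starting from $C_p$, we obtain $1$, $(p+1)/2$ and $p$, and for $p=3$ we obtain every $n$. It is therefore enough to realize $n=p+s$ for $p\geq5$ and $1\leq s\leq p-1$.

We first build a group with a character that absorbs all characters of $E$. This is an instance of a known construction of groups of central type; compare \cite{eg}. Let $A$ be the $4$-dimensional space of functions $E\to\F_p$ spanned by the constants and the three matrix entries above the diagonal. The group $E$ acts on $A$ by left translation. Let $L=A\rtimes E$, and let $C\leq A$ be the central subgroup of constant functions.

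Let $j\in\{1,2\}$. The $p^3$ characters $u\mapsto\zeta^{ju(g)}$ of $A$, for $g\in E$, are precisely the extensions of the character $c\mapsto\zeta^{jc}$ of $C$, and $E$ permutes them regularly. So they all induce one character $\Phi_j\in\Irr(L)$, which equals $p^3\zeta^{jc}$ at $c\in C$ and vanishes elsewhere. Regarding the characters of $E=L/A$ as characters of $L$, we have
\begin{equation}\label{absorbmore}
\xi\circ\Phi_1=\Phi_1\quad\text{for all }\xi\in\Irr(E),\qquad\Phi_1\circ\Phi_1=\Phi_2.
\end{equation}

Let $G=L\wr\F_p^2$. Choose $S\subset\F_p$ with $|S|=s$, and put $I=\{h+1,\dots,p-1\}$. Define $f\colon\F_p^2\to\Irr(L)$ by
\[
f(0,y)=\begin{cases}1&\text{if }y\in S,\\ \varphi_1&\text{if }y\notin S,\end{cases}
\qquad\qquad
f(1,y)=\begin{cases}\nu&\text{if }y=0,\\ 1&\text{if }y\neq0,\end{cases}
\]
\[
f(i,y)=\varphi_1\quad\text{for }2\leq i\leq h,\qquad\qquad f(i,y)=\Phi_1\quad\text{for }i\in I.
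\]
The value $\nu$ occurs exactly once, so $f$ is aperiodic. By \eqref{absorb} and \eqref{absorbmore}, all the functions
\[
F_{(d,e)}(i,y)=f(i,y)\circ f(i-d,y-e)
\]
are defined. Since $F_{(-d,-e)}$ is a translate of $F_{(d,e)}$, we need only consider $0\leq d\leq h$. By \emph{row $i$} of such a function $F$ we mean the function $y\mapsto F(i,y)$.

Row $i$ of $F_{(d,e)}$ is constantly $\Phi_2$, is constantly $\Phi_1$, or has its values in $\Irr(E)$, according as $\mathbf{1}_I(i)+\mathbf{1}_{I+d}(i)$ is $2$, $1$ or $0$. Apply Lemma \ref{sets} to $I$. It shows that a translation taking $F_{(d,e)}$ to $F_{(d',e')}$, where $0\leq d,d'\leq h$, can exist only if $d=d'$, and that it must fix the coordinate $i$. So we may treat each $d$ separately, and consider only translations in $y$.

The rows with values in $\Irr(E)$ are those with $d\leq i\leq h$. If $1\leq d<i\leq h$, then row $i$ is constantly $\varphi_1$ when $i=d+1$, and is constantly $\varphi_2$ otherwise. Hence for $d\geq1$, every row other than row $d$ is constant and independent of $e$.

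\emph{The case $d=0$.} Row $0$ takes the value $1$, $\varphi_1$ or $\varphi_2$ according as $\mathbf{1}_S+\mathbf{1}_{S+e}$ takes the value $2$, $1$ or $0$. By Lemma \ref{sets}, $F_{(0,e)}$ is aperiodic, and $F_{(0,e')}$ can be a translate of it only if $e'=\pm e$. We already know that $F_{(0,-e)}$ is a translate. This gives $h+1$ classes.

\emph{The case $d=1$.} The translated row $y\mapsto F_{(1,e)}(1,y+e)$ equals $\varphi_1$ outside $S$. On $S$ it equals $1$, except that it has the value $\nu$ at $-e$ if $-e\in S$. No non-trivial translation preserves $S$. So the functions are aperiodic, each $e$ with $-e\in S$ gives its own class, and the remaining $p-s\geq1$ values of $e$ give one further class. This gives $s+1$ classes.

\emph{The cases $2\leq d\leq h$.} Row $d$ equals $\varphi_1$ on $S+e$ and $\varphi_2$ elsewhere. So the functions $F_{(d,e)}$ are aperiodic, and for fixed $d$ they are translates of one another. Together these cases give $h-1$ classes.

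By Lemma \ref{count},
\[
\eta(\chi_f,\chi_f)=(h+1)+(s+1)+(h-1)=p+s.
\]
Passing to $G/\Ker(\chi_f)$ makes the character faithful.
\end{proof}

\begin{proposition}\label{two}
For every positive integer $n$, some finite $2$-group has faithful irreducible characters $\chi$ and $\psi$ with $\eta(\chi,\psi)=n$. If $n\neq2$, we may take $\chi=\psi$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{step} repeatedly to three admissible pairs. If $\alpha\in\Lin(C_8)$ is faithful, then the pair $(\alpha,\alpha^3)$ leads to the values $1,2,3,\dots$. If $\alpha\in\Lin(C_4)$ is faithful, then $(\alpha,\alpha)$ leads to squares with the values $1,3,5,\dots$.

Finally, let $K$ be the central product of order $16$ of $C_4$ and the dihedral group of order $8$, and let $\alpha\in\Irr(K)$ be faithful. Then $\alpha$ has degree $2$ and vanishes outside $\ZZ(K)\cong C_4$. So $\alpha^2$ is the sum of the four linear characters of $K$ that extend the character of order $2$ of $\ZZ(K)$. The pair $(\alpha,\alpha)$ is admissible, and leads to squares with the values $4,6,8,\dots$.
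\end{proof}

\end{document}
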